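\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cb}{\mathcal{C}_{\mathrm b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A converse to the non-linear sewing lemma:\\
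convergent approximations are driven by rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sewing lemmas turn a rough path into flows of differential equations. We prove
the converse. Take deterministic or random signals of bounded variation along
which the solutions of all equations with $\Cb^k$ vector fields converge, the
limits having finite $q$-variation. Then the limits solve rough differential
equations driven by a single weak geometric $p$-rough path, for an explicit
$p$. Moreover, a sequence of signals converges in some rough path topology if
and only if, for some $k$ and $q$, all these solutions converge in
$q$-variation. The roughness $p$ may have to grow exponentially with $k$; under a
uniform estimate its optimal value is $2^kq$. As an application, we identify
the limits of product formulas with independent, identically distributed factors.
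\end{abstract}

\section{Introduction}

\subsection{Motivations}

Let $f_1,\dots,f_m$ be vector fields on $\RR^d$. The equation
\begin{equation}\label{eq:ode}
 y_t=a+\sum_{i=1}^m\int_0^t f_i(y_s)\,\dd x^i_s
\end{equation}
has a classical meaning when $x$ has bounded variation. For a more irregular
signal, the oldest strategy is to solve \eqref{eq:ode} along regular signals
$x^n$ and to let $n$ go to infinity. Wong--Zakai approximations, splitting
schemes, the Lie product formula and many homogenization problems are of this
kind. The outcome is not a function of $\lim x^n$, since Lie brackets of any
order may show up in it \cite{McShane,KJ,Sussmann91,Liu}.

The \emph{universal limit theorem} of T.~Lyons \cite{Lyons98} gives a
sufficient condition. If the iterated integrals of $x^n$ of order at most $p$
converge in $p$-variation, then the solutions converge as soon as $f$ has more
than $p$ derivatives. A.M.~Davie \cite{Davie} characterized the limit by a
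local expansion, and I.~Bailleul \cite{Bailleul} built the flow directly from
an approximate one. A.~Brault and A.~Lejay \cite{BL1,BL2} isolated the
mechanism as a \emph{non-linear sewing lemma}, which produces a flow from an
almost flow by a product formula. These results, like the recent sewing lemmas
of \cite{CM,LG}, start from an expansion and end with a flow.

This article is about the opposite direction. \emph{Suppose that an
approximation procedure works, in the sense that the solutions converge for all
sufficiently regular vector fields. Must there be a rough path behind it?}

For stochastic integrals, the analogous question is settled by the
Bichteler--Dellacherie theorem \cite{Bichteler,Dellacherie}: good integrators
are semimartingales. For differential equations, the closest work we know is
that of W.~Liu and H.J.~Sussmann \cite{LS}. They characterize the sequences of
inputs along which the trajectories of every system converge to those of an
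ordinary input. They do so for continuous vector fields, and for $\cC^k$ vector
fields when there is a single input, and they show that the latter criterion
breaks down with several inputs. Other necessity results are of a different
nature. Lyons \cite{Lyons91} rules out a linear theory. The counterexamples of
\cite{Davie} exhibit particular signals for which the regularity of $f$ cannot
be lowered. I.~Bailleul and J.~Diehl \cite{BD} recover a rough path from a flow
which is already known to be driven by one.

Part of the answer is easy: iterated integrals solve differential equations, so
they have to converge. The difficulty is to prove that \emph{finitely many} of
them carry all the information. If those of order at most $N$ have finite
$q$-variation, they form a path of finite $Nq$-variation for the homogeneous
norm. But a rough path of that roughness needs $\fl{Nq}$ levels, and increasing
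$N$ only moves the problem. Even when all the limiting iterated integrals are
smooth in time, each level may contain new information (see
Section~\ref{sec:infinite}).

Our argument rests on two facts. First, by the Banach--Steinhaus theorem, line
integrals along the approximations are distributions of bounded order,
uniformly in $n$. They are therefore small, over a short time, on forms which
vanish to high order at the current point. Second, in the coordinates given by
a Hall basis, each new iterated integral of order $N$ is the integral of a
monomial of degree at least $\log_2N$ in the previous ones. Together, these
facts force an expansion in the sense of Davie.

\subsection{Notations, definitions and concepts}

\subsubsection{Signals and systems}

We fix a time horizon $T$ and an integer $m\geq1$. A \emph{signal} is a random
continuous path of bounded variation $x:[0,T]\to\RR^m$. Deterministic paths are
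included. All the signals are defined on the same probability space.

A \emph{system} is a family $f=(f_1,\dots,f_m)$ of vector fields on $\RR^d$,
where \emph{the dimension $d$ is arbitrary}. We write $f\in\Cb^k$ when its
derivatives of order $0,\dots,k$ are continuous and bounded. The solution of
\eqref{eq:ode} with $a=0$ is denoted by $y(f,x)$. Other starting points are
reached by translating $f$.

Random variables $K_n$ are \emph{bounded in probability} if
$\sup_n\PP(|K_n|>A)\to0$ as $A\to\infty$.

\begin{definition}
Let $k\geq1$. A sequence of signals $(x^n)$ is \emph{$k$-bounded} if
$\|y(f,x^n)\|_\infty$ is bounded in probability for every system $f\in\Cb^k$.
It is \emph{$k$-convergent} in law (resp.\ in probability) if $y(f,x^n)$
converges in law (resp.\ in probability) for the uniform norm, for every system
$f\in\Cb^k$.
\end{definition}

No uniformity in $f$ or in the starting point is required. A $k$-convergent
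sequence is $k$-bounded.

\subsubsection{Iterated integrals and rough paths}

We work with formal series in the non-commuting letters $e_1,\dots,e_m$. The
coefficient of a word $w$ in a series $g$ is $\langle g,w\rangle$, and $|w|$ is
the length of $w$. With $\dd x=\sum_ie_i\,\dd x^i$, the \emph{signature} of $x$
solves $\dd S=S\,\dd x$, $S_0=1$. Its truncation at order $N$ is $S_N(x)$. It
takes its values in the free nilpotent group $G^N$. For any path $\bx$ in a
group, $\bx_{s,t}:=\bx_s^{-1}\bx_t$, whatever the order of $s$ and $t$.

A \emph{control} is a continuous, super-additive function $\omega_{s,t}\geq0$
of $s\leq t$ which vanishes on the diagonal. If a continuous path in a
Euclidean space has finite $q$-variation, $q\geq1$, then the $q$-th power of its
$q$-variation on $[s,t]$ is a control.

A \emph{weak geometric $p$-rough path} is a continuous path $\bx$ in
$G^{\fl p}$, starting from $1$, such that
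$|\langle\bx_{s,t},w\rangle|\leq\omega_{s,t}^{|w|/p}$ for $1\leq|w|\leq p$ and
some control $\omega$. The infimum of $\omega_{0,T}^{1/p}$ over such controls
is denoted by $\|\bx\|_p$.

For a system $f$, we set $f_\emptyset:=\id$ and $f_{iw}:=(\mathrm Df_w)f_i$.
For a polynomial $L$ in the letters, $f_L:=\sum_w\langle L,w\rangle f_w$. When
$L$ is a Lie polynomial, $f_L$ is the corresponding combination of brackets of
the $f_i$. Davie's almost flow is
\[
 \phi_{t,s}(a):=\sum_{|w|\leq p}f_w(a)\langle\bx_{s,t},w\rangle .
\]
We use the following facts from \cite[Chapters 8--10]{FV}.
\begin{itemize}
\item[(R1)] Every weak geometric $p$-rough path is the uniform limit of a
sequence $S_{\fl p}(x^n)$ with $\sup_n\|S_{\fl p}(x^n)\|_p<\infty$. Along any
such sequence, the iterated integrals of all orders converge uniformly to the
\emph{Lyons extension} of $\bx$, and the convergence holds in $p'$-variation
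for $p<p'<\fl p+1$.
\item[(R2)] If $f\in\Cb^k$ with $k>p$, the rough differential equation (RDE)
$\dd y=f(y)\,\dd\bx$ has a flow $\psi^f_{t,s}$ of uniformly Lipschitz maps. We
write $y(f,\bx):=\psi^f_{\cdot,0}(0)$. Its $p$-variation is bounded in terms of
$f$ and $\|\bx\|_p$. It is continuous in $\bx$ for the $p$-variation distances,
and also for the uniform distances on sets where $\|\bx\|_p$ is bounded.
\item[(R3)] If $f\in\Cb^\infty$, then
$\|\psi^f_{t,s}-\phi_{t,s}\|_\infty\leq C\omega_{s,t}^{(\fl p+1)/p}$.
\end{itemize}

\subsubsection{D-solutions}

Following \cite{Davie,BL1}, a continuous path $y$ is a \emph{D-solution} if
$|y_t-\phi_{t,s}(y_s)|\leq C\omega_{s,t}^\theta$ for some control $\omega$ and
some $\theta>1$. For $f\in\Cb^\infty$, the only D-solution starting from $0$ is
$y(f,\bx)$. Indeed, for a partition $\{t_l\}$ of $[0,t]$, a telescopic sum and
(R2) give
\[
 |y_t-\psi^f_{t,0}(0)|\leq C\sum_l|y_{t_{l+1}}-\psi^f_{t_{l+1},t_l}(y_{t_l})|,
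\]
and the right-hand side tends to $0$ with the mesh by (R3).

\subsection{Summary of the main results}

Throughout, we set
\begin{equation}\label{eq:p}
 p(k,q):=q\,2^{\,k+\fl q+1}.
\end{equation}

Our main result (Theorem~\ref{thm:converse}) is the converse of the universal
limit theorem. \emph{If a sequence of signals is $k$-convergent and the limits
have finite $q$-variation, then there is one weak geometric $p(k,q)$-rough path
$\bx$ such that the limit is $y(f,\bx)$ for every $f\in\Cb^\infty$.} Every weak
geometric rough path arises in this way. The same theorem characterizes
boundedness and convergence in the rough path topologies through the solutions
of ordinary differential equations alone.

This follows from a more precise statement (Theorem~\ref{thm:lax}), in the
spirit of the Lax equivalence theorem. For a $k$-bounded sequence, the
convergence of finitely many iterated integrals to a limit of finite
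$q$-variation implies the convergence of the solutions of all smooth equations.
The usual bound on the rough path norms of the approximations is thus replaced
by a condition which is necessary for $k$-convergence.

The roughness cannot be taken linear in $k$, although the universal limit
theorem might suggest so. Under a uniform estimate on the flows, we prove that
its optimal value is $2^kq$ (Theorem~\ref{thm:sharp}).

Without finite variation there may be no rough path. For deterministic signals
whose flows converge locally uniformly, we show that the limit is still
determined by the limiting signature (Theorem~\ref{thm:signature}).

Finally, every limit of a $k$-convergent product formula with independent,
identically distributed factors solves a Stratonovich equation built on
finitely many Lie brackets (Corollary~\ref{cor:levy}). Here no variation
assumption is needed.

\subsection{Outline}

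Hall coordinates are recalled in Section~\ref{sec:hall}. The key estimate on
$k$-bounded sequences is proved in Section~\ref{sec:uniform}, and the main
theorems in Section~\ref{sec:converse}. Section~\ref{sec:sharp} deals with the
optimal roughness and Section~\ref{sec:beyond} with limits of infinite
variation. Applications are given in Section~\ref{sec:applications}.

\section{Hall coordinates}\label{sec:hall}

We fix a \emph{Hall set} $\cH$ as in \cite[Chapter II, \S2]{Bourbaki}. It is a
totally ordered set of formal brackets which contains the letters, and in which
shorter elements come first. A bracket $[u,v]$ belongs to $\cH$ if and only if
$u,v\in\cH$, $u<v$, and either $v$ is a letter or $v=[v',v'']$ with $v'\leq u$.
The set $\cH$ is a basis of the free Lie algebra. We write $|h|$ for the number
of letters in $h$, and $\cH_N:=\{h\in\cH:|h|\leq N\}$.

Each $h\in\cH$ is uniquely written
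\[
 h=[u_j,[u_{j-1},\dots,[u_1,e_i]\dots]],\qquad u_1\leq\dots\leq u_j .
\]
We call $u_1,\dots,u_j$ the \emph{factors} of $h$ and $j(h):=j$ its
\emph{depth}, and we set $i(h):=i$. Each $u_l$ is smaller than, hence not
longer than, the element with which it is bracketed. Each bracket thus at most
doubles the length, and
\begin{equation}\label{eq:depth}
 |h|\leq2^{j(h)} .
\end{equation}
Let $P_h(\xi):=\xi^{u_1}\cdots\xi^{u_j}/c_h$, where $c_h$ is the product of the
factorials of the multiplicities of the factors. This is a monomial of degree
$j(h)$. For a letter, $P_h=1$.

\begin{notation}
Let $h_1<\dots<h_D$ be the elements of $\cH_N$. For $\xi\in\RR^{\cH_N}$, we
define the series
\[
 \Pi(\xi):=\exp(\xi^{h_D}h_D)\cdots\exp(\xi^{h_1}h_1).
\]
We give the \emph{weight} $|h|$ to $\xi^h$. Then
$\langle\Pi(\xi)^{\pm1},w\rangle$ is a homogeneous polynomial of weight $|w|$.
Truncated at order $N$, the map $\Pi$ is a polynomial bijection onto $G^N$ with
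a polynomial inverse. Its inverse defines the \emph{Hall coordinates}. We write
$\mu(a,b)$ for the coordinates of $\Pi(a)^{-1}\Pi(b)$ in $G^N$.
\end{notation}

The map $\mu$ is polynomial, $\mu(a,a)=0$, and $|\mu(a,b)|$ is comparable to
$|a-b|$ on bounded sets. Its components of weight at most $l$ depend only on
the coordinates of weight at most $l$.

The next lemma is Sussmann's product expansion \cite{Sussmann86}. We recall the
proof because we need the remainder.

\begin{lemma}\label{lem:hall}
Let $x$ be a continuous path of bounded variation and $s\in[0,T]$. Let
$u\mapsto\xi_{s,u}$ be the solution on $[0,T]$ of the triangular system
\begin{equation}\label{eq:hall}
 \dd\xi^h=P_h(\xi)\,\dd x^{i(h)},\qquad h\in\cH_N,
\end{equation}
which vanishes at time $s$. Then $\Pi=\Pi(\xi_{s,u})$ satisfies
\begin{equation}\label{eq:remainder}
 \dd\Pi=\Pi\,\dd x-\Theta\,\Pi,\qquad
 \Theta:=\sum_{h\in\cY}h\,P_h(\xi)\,\dd x^{i(h)},
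\end{equation}
where $\cY$ is the set of the $h\in\cH$ with $|h|>N$ whose factors lie in
$\cH_N$. In particular, $z_u:=\xi_{0,u}$ are the Hall coordinates of
$S_N(x)_u$, and $\xi_{s,u}=\mu(z_s,z_u)$.
\end{lemma}

\begin{proof}
Let $\cY_0$ be the set of letters, and let $\cY_l$ be the set of the $h>h_l$
whose factors are all at most $h_l$. Define $\Theta_l$ as $\Theta$ with $\cY_l$
in place of $\cY$, and let $\Pi_l$ be the product of the $l$ rightmost factors
of $\Pi$. We show that $\dd\Pi_l=\Pi_l\,\dd x-\Theta_l\Pi_l$. This is clear for
$l=0$.

Set $h=h_{l+1}$ and $E=\exp(\xi^hh)$. By the definition of a Hall set,
$h\in\cY_l$, and $\cY_{l+1}$ consists of the elements $\mathrm{ad}_h^n(v)$ with
$n\geq0$ and $v\in\cY_l\setminus\{h\}$. The monomial attached to
$\mathrm{ad}_h^n(v)$ is $(\xi^h)^nP_v/n!$. Hence
$E(\Theta_l-h\,\dd\xi^h)E^{-1}=\Theta_{l+1}$, and
\[
 \dd(E\Pi_l)=E\Pi_l\,\dd x-E(\Theta_l-h\,\dd\xi^h)\Pi_l
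 =\Pi_{l+1}\,\dd x-\Theta_{l+1}\Pi_{l+1}.
\]
For $l=D$, this is \eqref{eq:remainder}. As $\Theta$ has no term of order at
most $N$, the truncation of $\Pi$ solves the same equation as $S_N(x)_{s,u}$.
\end{proof}

\section{A uniform control over bounded sequences}\label{sec:uniform}

In this section, we fix $k\geq1$, an integer $J\geq k+3$ and a system
$f\in\Cb^\infty$ on $\RR^d$. We set $N:=2^J$.

\begin{definition}[Regular path]
Let $Z=(y,z)$ be a continuous path in $\RR^d\times\RR^{\cH_N}$ starting from
$0$. Set $\xi_{s,t}:=\mu(z_s,z_t)$, and let $\rho_{s,t}$ be the diameter of the
range of $Z$ between the times $s$ and $t$. We say that $Z$ is
\emph{$K$-regular} if $\|Z\|_\infty\leq K$ and, for all $s,t\in[0,T]$ such that
$\rho_{s,t}<1$,
\begin{gather}
 |\xi^h_{s,t}|\leq K\rho_{s,t}^{\,j(h)-k-1}
 \quad\text{for all $h\in\cH_N$ with $j(h)\geq k+3$},\label{eq:A}\\
 \Big|y_t-\sum_{|w|\leq NJ}f_w(y_s)\langle\Pi(\xi_{t,s})^{-1},w\rangle\Big|
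 \leq K\rho_{s,t}^{\,J-k-1}.\label{eq:B}
\end{gather}
\end{definition}

\begin{theorem}\label{thm:uniform}
Let $(x^n)$ be $k$-bounded, and let $z^n$ be the Hall coordinates of
$S_N(x^n)$. There exist random variables $K_n$, bounded in probability, such
that $Z^n:=(y(f,x^n),z^n)$ is $K_n$-regular.
\end{theorem}

\begin{remark}
The constants depend on $J$, but the loss $k+1$ in the exponents does not. This
is where we use that the same $k$ works in every dimension.
\end{remark}

The vector fields in \eqref{eq:hall} are unbounded, so we start by truncating
them.

\begin{lemma}\label{lem:truncation}
Let $(x^n)$ be $k$-bounded and $\varepsilon>0$. There is a system
$g\in\Cb^\infty$ such that $\PP(y(g,x^n)\neq z^n)\leq\varepsilon$ for all $n$.

Consequently, if the solutions of all the systems in $\Cb^\infty$ are bounded
in probability in $q$-variation, or converge uniformly in law or in
probability, then so does $z^n$. If their limits have almost surely finite
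$q$-variation, then so has the limit of $z^n$.
\end{lemma}

\begin{proof}
We treat the coordinates in increasing order. Suppose that those preceding $h$
coincide, outside an event of probability $\varepsilon'$, with the solution of
a system in $\Cb^\infty$. This solution is bounded in probability. Hence it
stays in some ball outside another event of probability $\varepsilon/D$. We
replace $P_h$ by a compactly supported smooth function which equals $P_h$ on
this ball. The property then holds up to $h$, with
$\varepsilon'+\varepsilon/D$.

The consequences follow as $\varepsilon$ is arbitrary. For the last one, note
that the laws of the limits of $y(g,x^n)$ and $z^n$ are within distance
$\varepsilon$ in total variation.
\end{proof}

The next lemma turns a bound in probability for each form into a pathwise bound
for all forms, with a loss which does not depend on the dimension. Line
integrals are seen here as random distributions, as in \cite{FGGT}.

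\begin{lemma}\label{lem:local}
Let $(x^n)$ be signals and $(Z^n)$ continuous random paths in $\RR^E$. Assume
that, for every $\alpha\in\Cb^k(\RR^E,\CC)$ and every $i$, the uniform norm of
\[
 I^{n,i}(\alpha):=\int_0^\cdot\alpha(Z^n_u)\,\dd x^{n,i}_u
\]
is bounded in probability. Then there are random variables $C_n$, bounded in
probability, with the following property.

Let $s,t\in[0,T]$ and $r\in(0,1]$ be such that $|Z^n_u-Z^n_s|\leq r$ for $u$
between $s$ and $t$. Let $\alpha$ be a smooth function whose derivatives of
order less than $j$ vanish at $Z^n_s$. Then
\begin{equation}\label{eq:local}
 \Big|\int_s^t\alpha(Z^n_u)\,\dd x^{n,i}_u\Big|
 \leq c\,C_n\,r^{\,j-k-1}\|\alpha\|_* .
\end{equation}
Here $\|\alpha\|_*$ is the $\cC^{j+k+2E+2}$ norm on the cube $Z^n_s+[-5,5]^E$,
and $c$ depends only on $j$, $k$ and $E$.
\end{lemma}

\begin{proof}
Since $x^n$ has bounded variation, $I^{n,i}$ is a continuous linear map from
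$\Cb^k$ to the space of random continuous paths, endowed with uniform
convergence in probability. By the Banach--Steinhaus theorem
\cite[Theorem 2.6]{Rudin}, these maps are equicontinuous. This means that
\begin{equation}\label{eq:BS}
 \sup_{n,i}\ \sup_{\|\alpha\|_{\cC^k}\leq1}
 \PP\big(\|I^{n,i}(\alpha)\|_\infty>A\big)\xrightarrow[A\to\infty]{}0 .
\end{equation}

Let $\chi$ be smooth, supported in $(-\pi,\pi)^E$ and equal to $1$ on
$[-2,2]^E$. For $\lambda=(l,b,\nu)\in\NN\times\ZZ^E\times\ZZ^E$, set
\[
 \alpha_\lambda(v):=2^{-l(k+1)}(1+|\nu|)^{-k-E-1}\,
 \chi(2^lv-b)\,e^{\mathrm i\nu\cdot(2^lv-b)} .
\]
For fixed $l$ and $\nu$, the supports have bounded overlap as $b$ varies. Hence
every finite sum $\sum\pm\alpha_\lambda$ has a $\cC^k$ norm at most
$c\sum_{l,\nu}2^{-l}(1+|\nu|)^{-E-1}$, which is a finite constant.

Given finitely many vectors $v_\lambda$ in a normed space and independent fair
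signs, we have $\|\sum\pm v_\lambda\|\geq\max\|v_\lambda\|$ with probability at
least $1/2$. To see this, flip all the signs except that of the largest vector.
For a finite set $\Lambda$ of indices, Fubini's theorem then gives
\[
 \PP\Big(\max_{\lambda\in\Lambda}\|I^{n,i}(\alpha_\lambda)\|_\infty>A\Big)
 \leq2\max_{\pm}\PP\Big(\Big\|I^{n,i}\Big(\sum_{\lambda\in\Lambda}
 \pm\alpha_\lambda\Big)\Big\|_\infty>A\Big).
\]
With \eqref{eq:BS}, the variables
$C_n:=\sup_{\lambda,i}\|I^{n,i}(\alpha_\lambda)\|_\infty$ are bounded in
probability.

Now choose $l$ and $b$ such that $2^{-l-1}<r\leq2^{-l}$ and
$2^lZ^n_s-b\in[-1,1]^E$. By Taylor's formula, the function
$\beta(v):=\chi(v)\alpha(2^{-l}(v+b))$ has a $\cC^{k+2E+2}$ norm at most
$c\,r^j\|\alpha\|_*$. Its Fourier coefficients on $(-\pi,\pi)^E$ thus satisfy
\[
 |\hat\beta(\nu)|\leq c\,r^j\|\alpha\|_*(1+|\nu|)^{-k-2E-2}.
\]
Between the times $s$ and $t$, the point $2^lZ^n_u-b$ stays in $[-2,2]^E$, so
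that
\[
 \alpha(Z^n_u)=2^{l(k+1)}\sum_\nu\hat\beta(\nu)(1+|\nu|)^{k+E+1}
 \alpha_{(l,b,\nu)}(Z^n_u).
\]
This series converges uniformly. Integrating it term by term gives
\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:truncation}, $\|Z^n\|_\infty$ is bounded in probability.
Besides, for $\alpha\in\Cb^k$, the path $(Z^n,I^{n,i}(\alpha))$ coincides with
the solution of a system in $\Cb^k$, outside an event of arbitrarily small
probability. Hence Lemma~\ref{lem:local} applies to $Z^n$. We drop the
index~$n$.

By Lemma~\ref{lem:hall},
\[
 \xi^h_{s,t}=\int_s^tP_h(\mu(z_s,z_u))\,\dd x^{i(h)}_u .
\]
The function $P_h(\mu(z_s,\cdot))$ vanishes to order $j(h)$ at $z_s$. Its norm
$\|\cdot\|_*$ is bounded by a polynomial in $\|Z\|_\infty$. Applying
\eqref{eq:local} and letting $r$ decrease to $\rho_{s,t}$, we get \eqref{eq:A}.

For \eqref{eq:B}, fix $t$ and set $M:=NJ$,
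\[
 \Gamma_u:=\Pi(\xi_{t,u})^{-1}\quad\text{and}\quad
 \tilde y_u:=\sum_{|w|\leq M}f_w(y_u)\langle\Gamma_u,w\rangle .
\]
Then $\tilde y_t=y_t$, and the left-hand side of \eqref{eq:B} is
$|\tilde y_t-\tilde y_s|$. We have $\dd f_w(y)=\sum_if_{iw}(y)\,\dd x^i$. From
\eqref{eq:remainder}, $\dd\Gamma=-\dd x\,\Gamma+\Gamma\Theta$. Most terms of
$\dd\tilde y$ cancel, and we are left with
\begin{equation}\label{eq:cancel}
 \dd\tilde y=\sum_i\sum_{|w|=M}f_{iw}(y)\langle\Gamma,w\rangle\,\dd x^i
 +\sum_{N<|w|\leq M}f_w(y)\langle\Gamma\Theta,w\rangle .
\end{equation}
In the first sum, $\langle\Gamma,w\rangle$ has weight $NJ$ in variables of
weight at most $N$. All its monomials thus have degree at least $J$. In the
second sum, each term contains a factor $P_h$ with $|h|>2^J$, whose degree
exceeds $J$ by \eqref{eq:depth}.

Therefore $\dd\tilde y$ is a finite sum of terms
$f_w(y_u)\,Q(\mu(z_t,z_u))\,\dd x^i_u$, where $w\neq\emptyset$ and $Q$ is a
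fixed polynomial vanishing to order $J$ at $0$. Each integrand, as a function of
$Z_u$, vanishes to order $J$ at $Z_t$. Inequality \eqref{eq:local}, with base
time $t$, gives \eqref{eq:B}.

In both cases, the constant is $C_n$ times a fixed polynomial in
$\|Z^n\|_\infty$. It is bounded in probability.
\end{proof}

\section{The converse of the universal limit theorem}\label{sec:converse}

\begin{theorem}[Boundedness and consistency imply convergence]\label{thm:lax}
Let $(x^n)$ be $k$-bounded, let $q\geq1$ and $p:=p(k,q)$. Assume that
$S_{\fl p}(x^n)$ converges uniformly in law to a path $\bx$, and that
$t\mapsto\langle\bx_t,w\rangle$ has almost surely finite $q$-variation whenever
$|w|\leq2^{k+2}$.

Then $\bx$ is almost surely a weak geometric $p$-rough path. For every
$f\in\Cb^\infty$, the pair $(y(f,x^n),S_{\fl p}(x^n))$ converges uniformly in
law to $(y(f,\bx),\bx)$. If $S_{\fl p}(x^n)$ converges in probability, then so
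does $y(f,x^n)$.
\end{theorem}

The main theorem follows from it.

\begin{theorem}[Converse of the universal limit theorem]\label{thm:converse}
Let $(x^n)$ be a sequence of signals.
\begin{enumerate}
\item[\textup{(i)}] Assume that $(x^n)$ is $k$-convergent in law (resp.\ in
probability), and that for some $q\geq1$ the limit of $y(f,x^n)$ has almost
surely finite $q$-variation for every $f\in\Cb^\infty$. Then there is a random
weak geometric $p(k,q)$-rough path $\bx$ such that $y(f,x^n)$ converges in law
(resp.\ in probability) to $y(f,\bx)$, for every $f\in\Cb^\infty$.
\item[\textup{(ii)}] The norms $\|S_{\fl p}(x^n)\|_p$ are bounded in
probability for some $p$ if and only if there exist $k$ and $q$ such that the
$q$-variation of $y(f,x^n)$ is bounded in probability for every $f\in\Cb^k$. In
the latter case, one may take $p=p(k,q)$.
\item[\textup{(iii)}] The lifts $S_{\fl p}(x^n)$ converge in probability in
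$p$-variation for some $p$ if and only if there exist $k$ and $q$ such that
$y(f,x^n)$ converges in probability in $q$-variation for every $f\in\Cb^k$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (R1) and (R2), every weak geometric rough path is obtained in (i). In the
random case, the limits in (i) are at first defined outside null sets which
depend on $f$. The theorem provides versions of them which are defined for all
smooth systems at once, and which extend to Lipschitz flows.
\end{remark}

\begin{remark}\label{rem:scalar}
The variation assumption in (i) cannot be dropped. For $m=1$, the solution
$y(f,x)_t$ is the flow of $f$ at time $x_t-x_0$. Every uniformly convergent
sequence is then $1$-convergent, and its limit may be any continuous path.
\end{remark}

\begin{remark}
We do not know whether (i) still holds when convergence is only assumed for the
systems in $\Cb^\infty$. Nor do we claim that the value \eqref{eq:p} is optimal;
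see Section~\ref{sec:sharp}.
\end{remark}

The proofs rely on two deterministic lemmas. For a $K$-regular path $Z=(y,z)$,
we set $z^{\mathrm{low}}:=(z^h)_{|h|\leq2^{k+2}}$. Below, the constants depend
only on $K$, $f$, $k$, $J$, $m$ and, in Lemma~\ref{lem:control}, on $q$.

\begin{lemma}\label{lem:osc}
Let $Z$ be $K$-regular, and let $\sigma_{s,t}$ be the diameter of
$z^{\mathrm{low}}([s,t])$. There are constants $\sigma_0>0$ and $C$ such that
$\sigma_{s,t}\leq\sigma_0$ implies $\rho_{s,t}\leq C\sigma_{s,t}<1$.
\end{lemma}

\begin{proof}
Assume that $\rho_{s,t}<1$, and let $u,v\in[s,t]$. If $|h|\leq2^{k+2}$, then
$|\xi^h_{u,v}|\leq C\sigma_{s,t}$. Otherwise $j(h)\geq k+3$ by
\eqref{eq:depth}, and $|\xi^h_{u,v}|\leq K\rho_{s,t}^2$ by \eqref{eq:A}. Hence
$|z_u-z_v|\leq C(\sigma_{s,t}+\rho_{s,t}^2)$. By \eqref{eq:B}, the same bound
holds for $|y_u-y_v|$. For some $C_1\geq1$, we have thus proved that
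\[
 \rho_{s,t}<1\quad\Longrightarrow\quad
 \rho_{s,t}\leq C_1(\sigma_{s,t}+\rho_{s,t}^2).
\]
Take $\sigma_0:=1/(8C_1^2)$. If $\sigma_{s,t}\leq\sigma_0$ and
$\rho_{s,t}\leq1/(2C_1)$, then
$\rho_{s,t}\leq2C_1\sigma_{s,t}\leq1/(4C_1)$. Since $t\mapsto\rho_{s,t}$ is
continuous and starts from $0$, it cannot reach $1/(2C_1)$ as long as
$\sigma_{s,t}\leq\sigma_0$.
\end{proof}

\begin{lemma}\label{lem:control}
Let $p:=p(k,q)$, and assume that $J\geq k+\fl q+2$ and $2^J\geq p$. Let $Z$ be
$K$-regular, and assume that the $q$-variation of $z^{\mathrm{low}}$ is at most
$K$. Let $\omega_{s,t}$ be the $q$-th power of its $q$-variation on $[s,t]$,
and set
\[
 \theta:=\min\Big\{\frac{\fl q+1}{q},\frac{\fl p+1}{p}\Big\}>1 .
\]
Then, for every homogeneous polynomial $Q$ of weight $l\geq1$ and all $s\leq t$,
\begin{equation}\label{eq:weight}
 |Q(\xi_{s,t})|+|Q(\xi_{t,s})|\leq C_Q\,\omega_{s,t}^{\min\{l/p,\,\theta\}} .
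\end{equation}
The truncation $\bx$ of $\Pi(z)$ at order $\fl p$ is a weak geometric $p$-rough
path with $\|\bx\|_p\leq C$, and $y=y(f,\bx)$.
\end{lemma}

\begin{proof}
As $Z$ is bounded, it is enough to prove the estimates when $\omega_{s,t}$ is
smaller than a fixed constant. Lemma~\ref{lem:osc} then gives
$\rho_{s,t}\leq C\omega_{s,t}^{1/q}<1$.

If $|h|\leq p/q=2^{k+\fl q+1}$, then
$|\xi^h_{s,t}|\leq C\omega_{s,t}^{1/q}\leq C\omega_{s,t}^{|h|/p}$. Otherwise
$j(h)\geq k+\fl q+2$ by \eqref{eq:depth}, and \eqref{eq:A} gives
$|\xi^h_{s,t}|\leq C\omega_{s,t}^{(\fl q+1)/q}\leq C\omega_{s,t}^\theta$. The
same bounds hold for $\xi_{t,s}$. This proves \eqref{eq:weight} for the
coordinates, hence for their products.

Taking $Q=\langle\Pi,w\rangle$ with $|w|\leq p$ shows that $\bx$ is a weak
geometric $p$-rough path, controlled by a multiple of $\omega$.

Consider now \eqref{eq:B}. For $|w|\leq p$, we have
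$\langle\Pi(\xi_{t,s})^{-1},w\rangle=\langle\bx_{s,t},w\rangle$. The terms with
$|w|>p$ are $O(\omega_{s,t}^\theta)$ by \eqref{eq:weight}. The right-hand side
is also $O(\omega_{s,t}^\theta)$, since $J-k-1\geq\fl q+1$. Thus $y$ is a
D-solution, and $y=y(f,\bx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
Fix $f\in\Cb^\infty$ and take $J$ as in Lemma~\ref{lem:control}. Let $Z^n$ and
$K_n$ be given by Theorem~\ref{thm:uniform}. Since $2^{k+2}\leq p$, the paths
$z^{n,\mathrm{low}}$ converge in law, so they are tight. By
Lemma~\ref{lem:osc} and the Ascoli--Arzel\`a theorem, the pairs $(Z^n,K_n)$ are
tight.

The set of the pairs $(Z,K)$ such that $Z$ is $K$-regular is closed. Hence, for
every limit point $(Z,K)$ in law, $Z=(y,z)$ is almost surely $K$-regular. The
truncation $\bx'$ of $\Pi(z)$ at order $\fl p$ has the law of $\bx$. So
$z^{\mathrm{low}}$ has finite $q$-variation. After increasing $K$,
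Lemma~\ref{lem:control} shows that $\bx'$ is a weak geometric $p$-rough path
and that $y=y(f,\bx')$. This determines the law of $(y,\bx')$, and the whole
sequence converges.

Assume that $S_{\fl p}(x^n)\to\bx$ in probability. We repeat the argument after
adjoining the fixed pair $(y(f,\bx),\bx)$ to $(Z^n,K_n)$. In every limit point,
the two rough paths coincide, hence so do the two solutions. Thus
$y(f,x^n)-y(f,\bx)\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i) By Lemma~\ref{lem:truncation}, the iterated integrals of all orders
converge, and their limits have finite $q$-variation. We apply
Theorem~\ref{thm:lax}.

(ii) If the norms are bounded, we use (R2) with $k=\fl p+1$ and $q=p$.
Conversely, a bound in $q$-variation implies that $(x^n)$ is $k$-bounded. By
Lemma~\ref{lem:truncation}, the $q$-variation of $z^{n,\mathrm{low}}$ is
bounded in probability. Theorem~\ref{thm:uniform} and Lemma~\ref{lem:control},
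used with $f=0$, bound $\|S_{\fl p}(x^n)\|_p$ in probability for $p=p(k,q)$.

(iii) If the lifts converge, we use (R2). Conversely, the lifts are bounded in
probability in $p(k,q)$-variation by (ii), and they converge uniformly in
probability by Lemma~\ref{lem:truncation}. By interpolation, as in (R1), they
converge in $p'$-variation for $p'$ slightly larger than $p(k,q)$.
\end{proof}

\section{The optimal roughness}\label{sec:sharp}

Once the limit is known to be driven by a rough path, one may ask how rough
this path can be. When the flows satisfy a uniform estimate, we give the exact
answer.

\begin{theorem}\label{thm:sharp}
Let $\bx$ be a weak geometric rough path of any finite roughness, identified
with its Lyons extension. Let $\omega$ be a control, $k\geq0$ and $q\geq1$.
Assume that for all $d$ and $\Lambda$ there is a constant $C$ such that
\begin{equation}\label{eq:displacement}
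 \|\psi^f_{t,s}-\id\|_\infty\leq C\omega_{s,t}^{1/q}
\end{equation}
for all $s\leq t$ and all the systems $f\in\Cb^\infty$ on $\RR^d$ with
$\|f\|_{\cC^k}\leq\Lambda$. Then, for every word $w$,
\[
 |\langle\bx_{s,t},w\rangle|\leq C_w\,\omega_{s,t}^{|w|/(2^kq)} .
\]
Thus $\bx$ is a weak geometric $2^kq$-rough path. For $m\geq2^k$, the value
$2^kq$ cannot be lowered.
\end{theorem}

\begin{proof}
For $h\in\cH$ with factors $u_1,\dots,u_j$, define recursively
\[
 \kappa(h):=1+(j-k)_++\sum_{l=1}^j(\kappa(u_l)-1)\geq1 .
\]
We claim that $\kappa(h)\geq2^{-k}|h|$. If $j\leq k$, this follows from
\eqref{eq:depth}. If $j>k$, then $h=[u_j,h']$ and
$\kappa(h)=\kappa(u_j)+\kappa(h')$, so the claim follows by induction.

Fix $N$ and $r\in(0,1]$. In the coordinates $\eta^h:=r^{1-\kappa(h)}\xi^h$, the
system \eqref{eq:hall} becomes
\[
 \dd\eta^h=r^{-(j(h)-k)_+}P_h(\eta)\,\dd x^{i(h)} .
\]
Let $\chi$ be smooth, compactly supported and equal to $1$ on $[-2,2]^D$. We
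replace the coefficient above by $(P_h\chi)(\eta)$ if $j(h)\leq k$, and by
$r^k(P_h\chi)(\eta/r)$ if $j(h)>k$. This changes nothing on $[-2r,2r]^D$. The
$\cC^k$ norm of the resulting system is bounded by a constant $\Lambda$ which
does not depend on $r$. Let $C$ be the corresponding constant in
\eqref{eq:displacement}.

Suppose that $C\omega_{s,t}^{1/q}\leq r$. The solution starting from $0$ at time
$s$ then stays in $[-r,r]^D$ up to time $t$. Approximating $\bx$ as in (R1) and
using (R2), we see that this solution consists of the rescaled Hall coordinates
of $\bx_{s,\cdot}$. Hence
$|\xi^h_{s,t}|\leq r^{\kappa(h)}\leq r^{2^{-k}|h|}$. Letting $r$ decrease to
$C\omega_{s,t}^{1/q}$ and using homogeneity, we get the estimate when
$\omega_{s,t}$ is small. It extends to all $s\leq t$ since the iterated
integrals are bounded.

For optimality, let $H$ be the \emph{balanced bracket} of $2^k$ distinct
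letters. It is $[e_1,e_2]$ for $k=1$, $[[e_1,e_2],[e_3,e_4]]$ for $k=2$, and so
on. Let $\beta$ be a continuous real path starting from $0$, whose variation is
finite of order $q$ and infinite of any smaller order. Then
$\bx_t:=\exp(\beta_tH)$ is a weak geometric $2^kq$-rough path, and no better.
By Taylor's formula, the flow of $f_H$ at time $\beta_t-\beta_s$ gives
D-solutions, so it is $\psi^f_{t,s}$. As $f_H$ only involves derivatives of $f$
of order at most $k$, the estimate \eqref{eq:displacement} holds.
\end{proof}

The same bracket shows that $p(k,q)$ has to be exponential in $k$ in
Theorem~\ref{thm:converse}(i). The fact that the regularity required by a
bracket depends on its shape is used systematically in \cite{FR}.

\begin{example}
Let $m=2^k$ and $f\in\Cb^{k+1}$. We say that a family of diffeomorphisms
$\varphi=\id+u$, indexed by a small $\varepsilon>0$, is \emph{of type
$(r,\delta,X)$} if
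\[
 \|u\|_{\cC^{r+1}}=O(\delta),\qquad
 \|u-\delta X\|_{\cC^r}=O(\varepsilon\delta),\qquad X\in\Cb^{r+1},
\]
where $\delta$ is a power of $\varepsilon$ with exponent at least $1$. The flow
of $f_i$ at time $\varepsilon$ is of type $(k,\varepsilon,f_i)$.

Let $\varphi=\id+u$ and $\varphi'=\id+v$ be of types $(r,\delta,X)$ and
$(r,\delta,Y)$, with $r\geq1$. From
\[
 \varphi'\circ\varphi-\varphi\circ\varphi'
 =\int_0^1\big(\mathrm Dv(\id+\tau u)\,u-\mathrm Du(\id+\tau v)\,v\big)\,\dd\tau,
\]
we see that $\varphi'\circ\varphi\circ(\varphi\circ\varphi')^{-1}$ is of type
$(r-1,\delta^2,[X,Y])$. After $k$ steps, we obtain a piecewise linear path of
length $4^k\varepsilon$, independent of $f$, whose flow is of type
$(0,\varepsilon^{2^k},f_H)$.

Let $x^n$ run $n$ times through this path, with $\varepsilon^{2^k}=T/n$. Since
$f_H$ is Lipschitz, $y(f,x^n)$ converges uniformly to the solution of
$\dot y=f_H(y)$. Thus $(x^n)$ is $(k+1)$-convergent, with Lipschitz limits.
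These limits are not driven by a $p$-rough path with $p<2^k$. Indeed, $f_H$
vanishes for the system \eqref{eq:hall} with $N=\fl p$, so that such a rough
path would be constant.
\end{example}

\section{Limits of infinite variation}\label{sec:beyond}

By Remark~\ref{rem:scalar}, some limits are not driven by any rough path. We
now show that they still remember nothing but iterated integrals. Only smooth
systems are used here.

\begin{theorem}\label{thm:signature}
Let $(x^n)$ and $(\tilde x^n)$ be two sequences of deterministic signals.
Assume that along each of them, and for every $f\in\Cb^\infty$, the solutions
of \eqref{eq:ode} converge uniformly in time and locally uniformly in $a$. If
the iterated integrals of $x^n$ and $\tilde x^n$ have the same limits, then so
do the solutions, for every $f\in\Cb^\infty$.
\end{theorem}

\begin{proof}
Let $\bz$ be the common limit of the signatures. Let $y$ and $\tilde y$ be the
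limits of $y(f,x^n)$ and $y(f,\tilde x^n)$, and let $B_R$ be the open ball of
radius $R$ centered at $0$.

Assume first that $f$ equals a polynomial $P$ on $B_{R+2}$, and that $y$ and
$\tilde y$ stay in $B_{R+1}$. On $\CC\times\CC^d$, take a compactly supported
smooth system whose first component is zero, and which equals
$(0,\lambda P(v))$ for $|\lambda|\leq2$ and $|v|\leq R+2$. Its flows
$\Phi^n_{t,s}$ along $x^n$ are bijections of a ball containing its support.
Hence
\[
 \|\Phi^n_{t,s}-\id\|_\infty=\|\Phi^n_{t,0}-\Phi^n_{s,0}\|_\infty .
\]
By uniform convergence, there is $\tau>0$ such that this quantity is at most
$1/2$ for all $n$, whenever $0\leq t-s\leq\tau$.

For such times and $|a|\leq R+1$, the solution of
$\dd v=\lambda P(v)\,\dd x^n$, $v_s=a$, is therefore holomorphic in
$|\lambda|<2$ and bounded by $R+2$. Its $l$-th Taylor coefficient at
$\lambda=0$ is $\sum_{|w|=l}P_w(a)\langle S(x^n)_{s,t},w\rangle$. By Cauchy's
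inequalities, it is bounded by $(R+2)2^{-l}$. We take $\lambda=1$ and
$a=y(f,x^n)_s$, and pass to the limit:
\[
 y_t=\sum_{l\geq0}\ \sum_{|w|=l}P_w(y_s)\langle\bz_{s,t},w\rangle,
 \qquad0\leq t-s\leq\tau .
\]
The same relation holds for $\tilde y$, possibly with a smaller $\tau$. Hence
$y=\tilde y$.

For a general $f$, choose $R$ such that $y$ and $\tilde y$ stay in $B_R$. Let
$\chi$ be smooth, compactly supported and equal to $1$ on $B_{R+2}$. Choose
polynomials $P_l$ with $\|\chi(P_l-f)\|_{\cC^l}\leq2^{-l^2}$. We join them by a
smooth curve, a standard device (see \cite{KM}). With $\vartheta$ smooth,
supported in $(3/4,5/4)$ and such that $\vartheta(1)=1$, we set
\[
 F(\varepsilon,\cdot):=f+\sum_{l\geq1}\vartheta(2^l\varepsilon)\,\chi\,(P_l-f).
\]
The system $(0,F)$ on $\RR\times\RR^d$ is in $\Cb^\infty$. Along each of the
two sequences, the limit of its solutions is continuous in the starting point
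$(\varepsilon,0)$. So, for large $l$, the two limits associated with
$F(2^{-l},\cdot)$ stay in $B_{R+1}$. They coincide by the first step, because
$F(2^{-l},\cdot)=P_l$ on $B_{R+2}$. Letting $l\to\infty$ gives $y=\tilde y$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Product formulas with independent factors}

Let $x^n$ be the concatenation of $n$ independent and identically distributed
paths of bounded variation, each run in time $T/n$. Their common law may depend
on $n$ in any way. The flow along $x^n$ is a product of $n$ independent flows.
This covers the Lie product formula, commutator formulas, and Wong--Zakai
approximations with any fixed interpolation rule.

Sussmann \cite{Sussmann91} showed that any Lie bracket may appear as a drift in
the limit. Rough path accounts of this phenomenon and of random walk limits are
given in \cite{FO,Chevyrev}. The next result says that nothing else can happen.

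\begin{corollary}\label{cor:levy}
If such a sequence is $k$-convergent in law, there are Lie polynomials
$L_0,\dots,L_r$ such that, for every $f\in\Cb^\infty$, $y(f,x^n)$ converges in
law to the solution of the Stratonovich equation
\begin{equation}\label{eq:sde}
 \dd y=f_{L_0}(y)\,\dd t+\sum_{a=1}^rf_{L_a}(y)\circ\dd B^a,\qquad y_0=0,
\end{equation}
where $B$ is a standard Brownian motion. If the factors are deterministic, one
may take $r=0$.
\end{corollary}

\begin{proof}
Let $p:=p(k,3)$, and take $J\geq k+5$ with $N:=2^J\geq2p$. By
Lemma~\ref{lem:truncation}, $S_N(x^n)$ converges in law to a continuous process
$\bz$ in $G^N$. This process has independent and stationary increments. By
Hunt's theorem \cite{Hunt}, we may realize it as the solution of
$\dd\bz=\bz\sum_{a=0}^rL_a\circ\dd B^a$, where $B^0_t:=t$ and the $L_a$ belong
to the Lie algebra of $G^N$. We may take $r=0$ when $\bz$ is deterministic.

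In particular, $\bz$ has finite $3$-variation. Theorem~\ref{thm:lax} applies
with $q=3$ to its truncation $\bx$ at order $p$. As seen in the proof of that
theorem, \eqref{eq:weight} holds almost surely for $\bz$. Hence the components
of $\bz_{s,t}$ and of $\log\bz_{s,t}$ of order greater than $p$ are
$O(\omega_{s,t}^\theta)$.

Let $\mathbb B^{ab}$ be the Stratonovich iterated integrals of
$(B^0,\dots,B^r)$, and let $\mathbb A^{ab}$ be their antisymmetric parts. For
any $\beta\in(1,3/2)$, almost surely,
\begin{gather*}
 \bz_{s,t}=1+\sum_aL_aB^a_{s,t}+\sum_{a,b}L_aL_b\,\mathbb B^{ab}_{s,t}
 +O(|t-s|^\beta),\\
 \log\bz_{s,t}=\sum_aL_aB^a_{s,t}+\sum_{a,b}L_aL_b\,\mathbb A^{ab}_{s,t}
 +O(|t-s|^\beta).
\end{gather*}
We sum the second relation over uniform partitions of $[0,t]$. The sums of the
$\mathbb A^{ab}$ tend to $0$ in probability. Hence $\sum_aL_aB^a_t$ has no
component of order greater than $p$, for any $t$. Each $L_a$ thus has degree at
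most $p$, and the products $L_aL_b$ are not affected by the truncation at order
$N$.

The second order expansion of the solution $y$ of \eqref{eq:sde} can therefore
be written
\[
 y_t=\sum_{|w|\leq N}f_w(y_s)\langle\bz_{s,t},w\rangle+O(|t-s|^\beta).
\]
Discarding the words with $|w|>p$ costs $O(\omega_{s,t}^\theta)$. So $y$ is a
D-solution for $\bx$, and $y=y(f,\bx)$.
\end{proof}

\subsection{Infinitely many brackets}\label{sec:infinite}

Let $L$ be a Lie series with infinitely many non-zero homogeneous components.
For each $N$, the truncation of $\exp(tL)$ at order $N$ is a weak geometric
$N$-rough path. By (R1) and a diagonal argument, there are deterministic
signals whose iterated integrals of all orders converge uniformly to those of
$\exp(tL)$. These limits are polynomials in time. Nevertheless, the divergence
of some solution cannot be avoided.

\begin{corollary}
For any such sequence $(x^n)$ and any $k$, there is a system $f\in\Cb^k$ such
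that $\sup_n\|y(f,x^n)\|_\infty=\infty$.
\end{corollary}

\begin{proof}
Otherwise, $(x^n)$ is $k$-bounded. By Theorem~\ref{thm:uniform} and
Lemma~\ref{lem:control}, the limit satisfies \eqref{eq:weight} with $q=1$, for
every large $J$, and $\omega_{s,t}\leq C(t-s)$. Each component of $(t-s)L$ of
order greater than $p(k,1)$ is then $O((t-s)^\theta)$ with $\theta>1$. So it
vanishes, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bailleul} I.~Bailleul, Flows driven by rough paths,
\emph{Rev. Mat. Iberoam.} 31 (2015).

\bibitem{BD} I.~Bailleul and J.~Diehl, The inverse problem for rough controlled
differential equations, \emph{SIAM J. Control Optim.} 53 (2015).

\bibitem{Bichteler} K.~Bichteler, Stochastic integration and $L^p$-theory of
semimartingales, \emph{Ann. Probab.} 9 (1981).

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters
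1--3}, Springer, 1989.

\bibitem{BL1} A.~Brault and A.~Lejay, The non-linear sewing lemma I: weak
formulation, \emph{Electron. J. Probab.} 24 (2019).

\bibitem{BL2} A.~Brault and A.~Lejay, The non-linear sewing lemma II: Lipschitz
continuous formulation, \emph{J. Differential Equations} 293 (2021).

\bibitem{Chevyrev} I.~Chevyrev, Random walks and L\'evy processes as rough
paths, \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{CM} C.~Curry and D.~Manchon, Sewing lemma and knitting lemma for
metric spaces, arXiv:2512.05312 (2025).

\bibitem{Davie} A.M.~Davie, Differential equations driven by rough paths: an
approach via discrete approximation, \emph{Appl. Math. Res. Express} (2007).

\bibitem{Dellacherie} C.~Dellacherie, Un survol de la th\'eorie de
l'int\'egrale stochastique, \emph{Stochastic Process. Appl.} 10 (1980).

\bibitem{FR} E.~Feleqi and F.~Rampazzo, Iterated Lie brackets for nonsmooth
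vector fields, \emph{NoDEA Nonlinear Differential Equations Appl.} 24 (2017).

\bibitem{FGGT} F.~Flandoli, M.~Gubinelli, M.~Giaquinta and V.M.~Tortorelli,
Stochastic currents, \emph{Stochastic Process. Appl.} 115 (2005).

\bibitem{FO} P.~Friz and H.~Oberhauser, Rough path limits of the Wong--Zakai
type with a modified drift term, \emph{J. Funct. Anal.} 256 (2009).

\bibitem{FV} P.~Friz and N.~Victoir, \emph{Multidimensional Stochastic
Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Hunt} G.A.~Hunt, Semi-groups of measures on Lie groups,
\emph{Trans. Amer. Math. Soc.} 81 (1956).

\bibitem{KM} A.~Kriegl and P.W.~Michor, \emph{The Convenient Setting of Global
Analysis}, American Mathematical Society, 1997.

\bibitem{KJ} J.~Kurzweil and J.~Jarn\'{\i}k, Iterated Lie brackets in limit
processes in ordinary differential equations, \emph{Results Math.} 14 (1988).

\bibitem{LG} N.~Li and X.~Gao, A low-regularity semigroup sewing lemma via
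quotient structures, arXiv:2606.16164 (2026).

\bibitem{Liu} W.~Liu, Averaging theorems for highly oscillatory differential
equations and iterated Lie brackets, \emph{SIAM J. Control Optim.} 35 (1997).

\bibitem{LS} W.~Liu and H.J.~Sussmann, Continuous dependence with respect to
the input of trajectories of control-affine systems,
\emph{SIAM J. Control Optim.} 37 (1999).

\bibitem{Lyons91} T.~Lyons, On the non-existence of path integrals,
\emph{Proc. Roy. Soc. London Ser. A} 432 (1991).

\bibitem{Lyons98} T.~Lyons, Differential equations driven by rough signals,
\emph{Rev. Mat. Iberoam.} 14 (1998).

\bibitem{McShane} E.J.~McShane, Stochastic differential equations and models of
random processes, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.},
vol.~3, 1972.

\bibitem{Rudin} W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill,
1991.

\bibitem{Sussmann86} H.J.~Sussmann, A product expansion for the Chen series, in
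\emph{Theory and Applications of Nonlinear Control Systems}, North-Holland,
1986.

\bibitem{Sussmann91} H.J.~Sussmann, Limits of the Wong--Zakai type with a
modified drift term, in \emph{Stochastic Analysis}, Academic Press, 1991.

\end{thebibliography}

\end{document}
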